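\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dts}{\textsc{DTS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\head}[1]{\medskip\noindent\emph{#1}}

\title{Near-Optimal Decision Trees in Near-Linear Time\\ for Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The most accurate decision tree with $s$ leaves for $n$ training examples in $\mathbb{R}^d$ can be computed in $n^{O(d)}$ time, and under the Exponential Time Hypothesis the exponent must grow almost linearly with~$d$.
We show that this growth disappears once a small loss of accuracy is tolerated.
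A deterministic algorithm finds, in $n(\log n)^{O(d^2)}\eps^{-O(d)}$ time, a tree with at most $s$ leaves whose error rate exceeds the optimum by at most~$\eps$.
It makes no assumption on the data or on~$s$, and under the same hypothesis the exponent of $1/\eps$ is optimal up to a factor $O(\log d)$.
Consequently, in every fixed dimension, trees with $s$ leaves are agnostically learnable by trees with $s$ leaves, under every distribution, in time near-linear in~$s$.
For the smallest tree without errors we obtain a near-linear-time $(1+\eps)$-approximation on noisy data, and a $(d/\delta)^{O(d)}$-approximation in $(d/\delta)^{O(d)}n^{1+\delta}$ time on all data.
\end{abstract}

\section{Introduction}

A decision tree labels a point of $\mathbb{R}^d$ by comparing one coordinate at a time with a threshold until it arrives at a leaf.
Trees with fewer leaves are easier to read and need fewer examples to generalize.
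The basic training problem is therefore to find, for $n$ labeled examples and a budget~$s$, a tree with at most $s$ leaves that makes as few errors as possible.
Asking for the smallest tree with no errors at all gives the problem \textsc{Minimum Decision Tree Size} (\dts).

Greedy methods such as CART~\cite{cart} are fast but can be far from optimal.
Exact solvers for real-valued features~\cite{quantbnb,contree} are limited to shallow trees.
The problems are NP-hard~\cite{hyafil,os}, and the known fixed-parameter algorithms for real-valued features take time exponential in~$s$~\cite{os,kobourov,eiben,ensembles,outliers}.
Kobourov et al.~\cite{kobourov} asked whether having few dimensions helps when $s$ is large.
They solved \dts\ in $O(n^{2d+1}d)$ time by dynamic programming over boxes, and they ruled out $f(d)\,n^{o(d/\log d)}$ time under the Exponential Time Hypothesis (ETH).
They left open which other parameters can absorb the explosion caused by~$d$.

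A natural candidate is the accuracy: we accept $\eps n$ more errors than necessary.
Rounding each feature to $O(s/\eps)$ quantiles achieves this, but leaves a dynamic program with $(s/\eps)^{\Theta(d)}$ states.
The explosion has merely moved from $n$ to~$s$.
The fast algorithms with guarantees that we know of give up the budget instead.
Optimal \emph{dyadic} trees, which may only bisect cells~\cite{donoho}, can be computed in near-linear time in fixed dimension~\cite{blanchard}, but simulating a general tree by a dyadic one costs up to $(\log n)^{O(d)}$ times as many leaves.
Similar factors occur for histograms and segmented regression~\cite{dls,dlv}.
For data that fill a complete array there are constant-factor approximations~\cite{mps} and coresets~\cite{jubran}; the array spanned by $n$ examples, however, can have $n^d$ entries.
In this paper we keep the budget exactly and still obtain near-linear time.

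Our main result is an algorithm that, for any data and any~$s$, computes a tree with at most $s$ leaves and at most $\eps n$ more errors than the best such tree, in
\[
  n\,(\log n)^{O(d^2)}\,\eps^{-O(d)}
\]
time (Theorem~\ref{thm:main}).
For every $\delta\in(0,1/2]$ this is at most $(d/\delta)^{O(d^2)}\eps^{-O(d)}n^{1+\delta}$.
The algorithm is deterministic and handles any number of classes as well as regression with bounded loss.
To our knowledge, no earlier algorithm with this guarantee had running time $f(d,\eps)\cdot\poly(n)$.
The lower bound of Kobourov et al.\ implies that the exponent of $1/\eps$ is nearly optimal (Corollary~\ref{cor:lower}).

Second, we derive a learning algorithm.
For fixed $d$ and $\eps$, trees with $s$ leaves are agnostically learnable under every distribution in $s\cdot\poly(\log s)$ time, and the hypothesis is again a tree with at most $s$ leaves (Corollary~\ref{cor:learn}).
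In unbounded dimension, learning with the exact budget is NP-hard even with membership queries~\cite{kst}.
The known quasi-polynomial algorithms there enlarge the tree~\cite{eh} or assume the uniform distribution~\cite{blqt}.

Third, we approximate \dts\ itself.
Let $s^*$ be the least number of leaves of a tree without errors.
We find such a tree with at most $(1+\eps)s^*$ leaves in time that is near-linear whenever $n/s^*$ is polylogarithmic (Corollary~\ref{cor:dts}).
This condition holds with overwhelming probability when the labels are noisy (Corollary~\ref{cor:noise}).
Overlapping classes, which Kobourov et al.\ name as a source of large trees, are thus an easy case for approximation.
On all inputs we achieve ratio $(d/\delta)^{O(d)}$ in $(d/\delta)^{O(d)}n^{1+\delta}$ time (Theorem~\ref{thm:constant}).
This last result is simpler than the others and combines the nested grids of Muthukrishnan, Poosala, and Suel~\cite{mps} with the restriction to nonempty boxes of Blanchard et al.~\cite{blanchard}.

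In short, an exponent that grows with $d$ is needed only on the accuracy $1/\eps$ and on logarithmic factors, and not on the number of examples or the size of the tree.

\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$, and $\log$ has base two.
The input is a set $E$ of $n\ge 4$ examples located in $\mathbb{R}^d$; several examples may share a location.
Let $L=\lceil\log n\rceil$.
Replacing each coordinate by its rank among the distinct values in its dimension, we assume that all coordinates lie in $\{0,\dots,n-1\}$.
Thresholds are taken from $\mathbb{T}=(\mathbb{Z}+\frac12)\cup\{-\infty,\infty\}$, so no example lies on a threshold.
In the output, infinite thresholds can be replaced by values outside the range of the data.

A \emph{decision tree} $T$ is an ordered binary tree in which each inner node carries a \emph{cut} $(i,t)\in[d]\times\mathbb{T}$ and each leaf carries a label from a set~$Y$.
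A point $p$ moves to the left child if $p_i<t$ and to the right child otherwise, and $T(p)$ is the label of the leaf that it reaches.
The points that reach a node $v$ form a box, the \emph{cell} of~$v$, and $E[v]$ is the set of examples in it.
The \emph{size} $|T|$ is the number of leaves.
(Kobourov et al.\ count cuts, which gives one less.)

Each example $p$ has a \emph{reward function} $r_p\colon Y\to[0,1]$.
The reward of a tree is $r(T)=\sum_{p\in E}r_p(T(p))$, and $\opt(s)$ is the largest reward of a tree of size at most~$s$.
Arithmetic has unit cost.
We assume that for each $X\subseteq E$ a label $y$ maximizing $\sum_{p\in X}r_p(y)$, and this maximum, can be found in $O(1+|X|\log n)$ time.
In classification with class labels $\lambda\colon E\to Y$, we set $r_p(y)=1$ if $y=\lambda(p)$ and $r_p(y)=0$ otherwise, so $T$ makes $n-r(T)$ errors.
In least-squares regression we set $Y=[0,1]$ and $r_p(y)=1-(y-\lambda(p))^2$.
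For \dts\ we assume that examples at the same location have the same class, so that $s^*$ is defined.

A \emph{dyadic interval} is a set $\{z2^\ell,\dots,(z+1)2^\ell-1\}\subseteq\{0,\dots,2^L-1\}$ with integers $z,\ell\ge0$.
A \emph{dyadic box} is a product of $d$ dyadic intervals, possibly of different lengths.
Each example lies in $(L+1)^d$ dyadic boxes, so
\begin{equation}\label{eq:dyadic}
  \sum_{Q\text{ dyadic}}|E\cap Q|=n(L+1)^d .
\end{equation}
Every box within $\{0,\dots,2^L-1\}^d$ is a disjoint union of at most $(2L)^d$ dyadic boxes.
Hence, by storing the nonempty sets $E\cap Q$, we can list the examples of all leaves of a tree $T$ in $(n+|T|)(\log n)^{O(d)}$ time, whatever its depth.

It is convenient to treat the two sides of a cut alike.
Let $D=2d$ and put $p_{d+i}=-p_i$ for $i\in[d]$.
The elements of $[D]$ are \emph{directions}, and $\bar\jmath$ is the direction opposite to~$j$, so that $p_{\bar\jmath}=-p_j$.
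A \emph{test} $(j,t)\in[D]\times\mathbb{T}$ \emph{catches} $p$ if $p_j<t$.
For $a,b\in\mathbb{T}^D$ we write $a\vee b$ and $a\wedge b$ for the coordinatewise maximum and minimum, and $p>a$ if $p_j>a_j$ for all $j\in[D]$.
The symbols $\pm\infty$ also denote constant vectors.

A \emph{list} is a nonempty sequence of entries $(j,t,T)$, each consisting of a test and a tree.
Its size is the total size of its trees.
It labels a point using the tree of the first entry that catches the point; a point that is never caught earns reward~$0$.
By chaining the tests and omitting the last one, we turn a list into a tree of the same size in which every example earns at least as much.

\section{Algorithms}

We begin with the approximation scheme and then turn to learning and to \dts.

\begin{theorem}\label{thm:main}
Given $E$, an integer $s\ge1$, and $\eps\in(0,1)$, a decision tree $T$ with $|T|\le s$ and $r(T)\ge\opt(s)-\eps n$ can be computed deterministically in $n(\log n)^{O(d^2)}\eps^{-O(d)}$ time.
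\end{theorem}

\head{Outline.}
The exact dynamic program is slow because it remembers all $2d$ faces of a cell.
We instead round the faces to a few quantiles of a suitable set of examples, called a frame, and give up on the examples that change sides.
We need a family of frames of near-linear total size that serves all trees at once.

Two observations provide it.
First, every tree falls into paths that belong to distinct dyadic boxes (Lemma~\ref{lem:types}).
By~\eqref{eq:dyadic}, each path may lose an $\eps/(L+1)^d$ fraction of the examples in its box.
This alone is not enough, since along one path the $2d$ faces can advance in many small interleaved steps.
Indeed, the hardness reduction of Kobourov et al.\ produces solutions whose cuts form a single path.
The second observation is that a path can be reordered (Lemma~\ref{lem:schedule}).
Faces that are about to sweep over nearly disjoint sets of examples can be advanced one after the other at small loss.
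Faces that are about to sweep over many common examples have few possible joint positions.
We apply this distinction at every scale.

Throughout the proof we use the parameters
\[
  g=\bigl\lceil 26D^6(L+1)^{d+1}/\eps\bigr\rceil
  \qquad\text{and}\qquad
  H=(dL+1)\bigl(6D(L+1)+1\bigr).
\]

\head{Frames and grids.}
Let $Q$ be a dyadic box for which $P=E\cap Q$ is nonempty, and let $W$ be the least power of two with $W\ge|P|$.
The \emph{widths} of $Q$ are $1,2,4,\dots,W$; there are at most $L+1$ of them.
For each direction~$j$, sort $P$ by increasing $p_j$, breaking ties in a fixed way, and call this the \emph{$j$-order}.
For a width~$w$, divide the $j$-order into consecutive \emph{$w$-blocks} of $w$ examples each, where the last block may be shorter.
Blocks of different directions count as different even if they are equal as sets.

Two $w$-blocks of $Q$ of different directions are \emph{adjacent} if they share at least $w/g$ examples.
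A \emph{frame} is the union of a nonempty set of blocks that belong to the same dyadic box, have the same width, have pairwise different directions, and induce a connected graph under adjacency.
A single block is a frame.
In particular, each nonempty set $E\cap Q$ is a frame, and so is~$E$.

\begin{lemma}\label{lem:frames}
Each example lies in at most $\Gamma=(L+1)^{d+1}D(1+D^2g)^{D-1}$ frames.
We have $\Gamma=g^{O(d)}$, and all frames can be listed in $n\,g^{O(d)}$ time.
\end{lemma}

\begin{proof}
An example lies in at most $(L+1)^{d+1}D$ blocks, one for each dyadic box containing it, each width, and each direction.
A $w$-block has at most $g$ neighbors of any one direction, because these are disjoint and each contains at least $w/g$ of its at most $w$ examples.
A connected set of at most $D$ blocks can be grown from any one of its blocks in $D-1$ rounds.
In each round we either do nothing or add one of the at most $D^2g$ neighbors of the blocks chosen so far.
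This proves the bound.
The adjacencies are found by recording, for each example, the pairs of blocks of equal box and width that contain it.
The growing process then lists all frames.
\end{proof}

Each frame $U$ has a \emph{grid} $G(U)=G_1\times\dots\times G_D$.
For $i\in[d]$, sort $U$ by the $i$th coordinate and mark the examples in positions $\lceil k|U|/g\rceil$ for $k\in[g]$.
Let $G_i$ consist of $\pm\infty$ and the values $p_i\pm\frac12$ of all marked examples~$p$, and let $G_{d+i}=-G_i$.
Thus $|G_j|\le 2g+2$.
We write $\lceil a\rceil_U$ and $\lfloor a\rfloor_U$ for the result of rounding each coordinate of $a\in\mathbb{T}^D$ up, respectively down, to the grid.

\begin{lemma}\label{lem:round}
Rounding the threshold of a test $(j,t)$ up or down to $G_j$ changes its outcome on at most $|U|/g$ examples of~$U$.
\end{lemma}

\begin{proof}
By symmetry assume $j\le d$.
Nothing changes if $t\in G_j$, so let $t^-<t<t^+$ be the neighbors of $t$ in~$G_j$.
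If a marked example $p$ satisfied $t^-<p_j<t^+$, we would have $t^\pm=p_j\pm\frac12$, leaving no room for~$t$.
So the examples between $t^-$ and $t^+$ are unmarked and consecutive in the sorted order, and hence there are fewer than $|U|/g$ of them.
\end{proof}

\head{States and rules.}
A \emph{state} is a triple $(U,a,b)$ consisting of a frame $U$ and vectors $a,b\in G(U)$.
It asks for a list that does well on the examples $p>a$ and uses only tests $(j,t)$ with $t\le b_j$.
The following rules \emph{derive} pairs $(k,\rho)$, a size and a reward, for the state $(U,a,b)$.

\begin{description}
\item[Leaf.] Choose a direction~$j$.
Derive $(1,\rho)$, where $\rho$ is the largest reward of a single label on $\{p\in U\mid p>a,\ p_j<b_j\}$.

\item[Nest.] Choose a direction~$j$, and obtain $a'$ from $a$ by replacing $a_{\bar\jmath}$ with $\max\{a_{\bar\jmath},-b_j\}$.
Derive any pair derived for $(U,a',\infty)$.

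\item[Split.] Choose $x\in G(U)$.
From a pair $(k_1,\rho_1)$ derived for $(U,a,b\wedge x)$ and a pair $(k_2,\rho_2)$ derived for $(U,a\vee x,b)$, derive $(k_1+k_2,\rho_1+\rho_2)$.

\item[Move.] Choose a frame $U'$ that intersects~$U$.
Derive any pair derived for $(U',\lceil a\rceil_{U'},\lfloor b\rfloor_{U'})$.
\end{description}

All triples named here are states; for Nest this uses $G_{\bar\jmath}=-G_j$.
A \emph{derivation} is a finite tree of rule applications.
Its \emph{height} is the largest number of applications on a root-to-leaf path.
The \emph{initial state} is $(E,-\infty,\infty)$.

\begin{lemma}\label{lem:sound}
A derivation of $(k,\rho)$ for $(U,a,b)$ yields a list of size $k$ whose tests $(j,t)$ satisfy $t\le b_j$ and which earns at least $\rho$ on $\{p\in E\mid p>a\}$.
In particular, a derivation for the initial state yields a tree of size $k$ and reward at least~$\rho$.
\end{lemma}

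\begin{proof}
We use induction on the derivation and the fact that rewards are nonnegative.
For Leaf, take one entry with test $(j,b_j)$ and a one-leaf tree carrying the best label.
For Nest, turn the given list into a tree $T$ and take the single entry $(j,b_j,T)$.
This works because $p>a'$ holds exactly if $p>a$ and $p_j<b_j$.
For Move, keep the given list; we have $\lceil a\rceil_{U'}\ge a$ and $\lfloor b\rfloor_{U'}\le b$.

For Split, append the second list to the first.
The examples caught by the first list keep their labels, and those among them with $p>a$ earn at least~$\rho_1$.
The tests $(j,t)$ of the first list have $t\le x_j$, so they catch no example with $p>a\vee x$.
These examples are therefore treated as in the second list and earn a further~$\rho_2$.
\end{proof}

It remains to show that the rules can imitate every tree, and to find a good derivation quickly.

\head{Splitting a tree into paths.}
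Let $T$ be a tree in which every leaf contains an example.
The \emph{type} of a node $v$ is the smallest dyadic box containing~$E[v]$.
It is unique because two dyadic intervals are nested or disjoint.
The next lemma rests on the familiar idea behind interval trees: an interval is assigned to the coarsest midpoint that it straddles.

\begin{lemma}\label{lem:types}
The nodes of any one type form a downward path in~$T$.
A root-to-leaf path contains at most $dL+1$ types.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ have the same type and neither is an ancestor of the other.
Their lowest common ancestor cuts in some dimension~$i$.
Up to renaming, $p_i<q_i$ for all $p\in E[u]$ and $q\in E[v]$.
The $i$th side of the common type thus has at least two elements and consists of two dyadic halves.
By minimality, $E[u]$ meets the upper half and $E[v]$ meets the lower half, a contradiction.

So the nodes of one type lie on a common root-to-leaf path.
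Along such a path the types are nested, and hence equal types are consecutive.
Each change of type at least halves the volume, which lies between $1$ and~$2^{dL}$.
\end{proof}

We call these paths \emph{spines} and describe them as follows.
A \emph{peeling} of a dyadic box $Q$ is a nonempty sequence $C$ of \emph{steps}.
Each step $c$ has a test $(j_c,t_c)$ and a nonempty set $S_c\subseteq E\cap Q$, and every example in $S_c$ is caught by the test of $c$ and by the test of no earlier step.
For $A\subseteq C$ let $S(A)=\bigcup_{c\in A}S_c$.

A spine $v_1,\dots,v_h$ of type $Q$ gives a peeling of $Q$ in which each step $c$ \emph{leads to} a node $u_c$ and has $S_c=E[u_c]$.
For $i<h$, the $i$th step leads to the child of $v_i$ that is not on the spine, and its test is the corresponding side of the cut at~$v_i$.
If $v_h$ is a leaf, a last step with test $(1,\infty)$ leads to~$v_h$.
Otherwise there are two more steps.
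The first uses the cut at $v_h$ and leads to the left child, and the second has test $(1,\infty)$ and leads to the right child.
The sets $S_c$ partition $E[v_1]$, and each $u_c$ is a leaf or the top node of another spine.

\head{Reordering a path.}
A \emph{schedule} for a peeling $C$ is an ordered binary tree whose leaves are the steps of~$C$, in any order.
We identify a node with the set $A$ of steps below it.
Each inner node $A$ is equipped with a frame $U_A\supseteq S(A)$.
If $A$ has left child $A_1$ and right child~$A_2$, then a \emph{conflict} at $A$ is an example in $S(A_2)$ that is caught by a step in~$A_1$.
The height of a schedule is the largest number of inner nodes on a root-to-leaf path.

Keeping the original order would avoid all conflicts, but the sets $S(A)$ might then fit only into large frames.
The following lemma shows that a few conflicts buy small frames.

\begin{lemma}\label{lem:schedule}
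Let $C$ be a peeling of $Q$ and let $m=|E\cap Q|$.
There is a schedule for $C$ such that
\begin{enumerate}
\item[(i)] its height is at most $3D(L+1)$;
\item[(ii)] $\sum_A|U_A|\le 4D^5(L+1)m$, where $A$ ranges over the inner nodes; and
\item[(iii)] at most $D^3(L+1)m/g$ examples are a conflict at some node.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=E\cap Q$ and let $W<2m$ be the largest width of~$Q$.
The \emph{span} $R_c$ of a step $c$ is the set of examples in $P$ that are caught by $c$ and by no earlier step of the same direction.
Clearly $S_c\subseteq R_c$.
Since the sets $S_c$ are nonempty, the thresholds of the steps of any direction $j$ increase along~$C$.
Their spans are therefore consecutive nonempty intervals of the $j$-order, starting at its beginning.

\emph{Runs.}
For a width~$w$, call a step $c$ \emph{$w$-leading} if $R_c$ contains the first example of a $w$-block of direction~$j_c$.
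There are at most $D\lceil m/w\rceil\le 2Dm/w$ such steps, and the first step of $C$ is one of them.
A \emph{$w$-run} is a maximal nonempty sequence of consecutive steps that are not $w$-leading.
Each $w$-run directly follows a $w$-leading step, so there are at most $2Dm/w$ of them.
There are no $1$-runs.
We regard $C$ itself as the only $2W$-run.

Let $Z$ be a $w$-run with $w\le W$, and let $j$ be a direction that occurs in~$Z$.
The spans of the steps of direction $j$ in $Z$ together form an interval of the $j$-order that contains no first example of a $w$-block.
So they lie in a single $w$-block, which we denote by $I_j(Z)$.
The \emph{components} of $Z$ are the connected components of the adjacency graph on these at most $D$ blocks.

For every width~$w$, each $w$-run is contained in a $2w$-run.
This is trivial for $w=W$, and otherwise holds because $2w$-leading steps are $w$-leading.
Moreover, a $2w$-run contains at most one $w$-leading step of each direction.
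For $w=W$ the reason is that each direction has only one $W$-block.
For $w<W$, the spans of that direction lie in one $2w$-block and avoid its first example, so they contain at most one first example of a $w$-block.
Consequently,
\begin{equation}\label{eq:runs}
\text{each $2w$-run consists of at most $D$ $w$-leading steps and at most $D+1$ $w$-runs.}
\end{equation}

\emph{Groups.}
We partition the runs into groups.
The only $2W$-group is~$C$, and its frame is~$P$.
For $w=W,W/2,\dots,1$, two steps $c,c'$ of the same $w$-run $Z$ belong to the same \emph{$w$-group} if they belong to the same $2w$-group and the blocks $I_{j_c}(Z)$ and $I_{j_{c'}}(Z)$ lie in the same component of~$Z$.
The frame of this $w$-group is the union of the blocks in that component.
It is indeed a frame, it has at most $Dw$ examples, and it contains $S_c$ for each step $c$ of the group.

By induction, steps of the same run and the same direction lie in the same group, so each run has at most $D$ groups.
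Hence for each $w\le W$ the frames of all $w$-groups have total size at most $(2Dm/w)\cdot D\cdot Dw=2D^3m$.
The same bound holds for the $2W$-group.

\emph{The schedule.}
We start with the root $C$ and proceed in stages $w=W,W/2,\dots,1$.
Stage $w$ breaks each $2w$-group $A$ into single $w$-leading steps and $w$-groups.
Intersecting $A$ with the pieces in~\eqref{eq:runs} divides it into at most $2D+1$ nonempty \emph{parts} that follow each other in the order of~$C$.
First we split off these parts one at a time, always making the earliest remaining part the left child.
A part that comes from a $w$-run is a union of at most $D$ $w$-groups, and we then split these off one at a time in any order.
All inner nodes created here receive the frame of the group~$A$.

This creates at most $2D+(D+1)(D-1)\le 2D^2$ inner nodes for~$A$ and adds at most $3D$ to the height.
Since there are no $1$-runs, only single steps remain after the last stage.
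There are at most $L+1$ stages, which gives~(i).
Each stage contributes at most $2D^2\cdot 2D^3m$ to the sum of the frame sizes, which gives~(ii).

\emph{Conflicts.}
When a part is split off, all steps of the left child precede all steps of the right child, so there is no conflict.
Consider a conflict $p$ at a node of stage $w$ where a $w$-group is split off.
Then $p\in S_c$ and $p$ is caught by a step~$c'$, where $c$ and $c'$ lie in the same $w$-run $Z$ and the same $2w$-group, but in different $w$-groups.
Their directions $j$ and $j'$ therefore differ, and the blocks $I_j(Z)$ and $I_{j'}(Z)$ are not adjacent.

We have $p\in R_c\subseteq I_j(Z)$.
Let $c''$ be the first step of direction $j'$ that catches~$p$.
It comes after~$c$, because $c$ is the first step of all to catch~$p$, and it comes no later than~$c'$.
Thus $c''\in Z$ and $p\in R_{c''}\subseteq I_{j'}(Z)$.
So $p$ lies in the intersection of two nonadjacent blocks of~$Z$, which has fewer than $w/g$ examples.
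Summing over at most $2Dm/w$ runs and at most $D^2/2$ pairs of directions, at most $D^3m/g$ examples are conflicts in stage~$w$.
This gives~(iii).
\end{proof}

\head{Imitating a tree.}
We now translate the schedules of all spines into one derivation.

\begin{lemma}\label{lem:complete}
For every decision tree~$T$, the initial state has a derivation of height at most $H$ of a pair $(k,\rho)$ with $k\le|T|$ and $\rho\ge r(T)-\eps n/2$.
\end{lemma}

\begin{proof}
After removing cuts that have no example on one side, every leaf of $T$ contains an example.
If $T$ is a single leaf, one application of Leaf suffices.
Otherwise, fix a schedule from Lemma~\ref{lem:schedule} for the peeling of each spine.

We build the derivation from the top down and \emph{discard} some examples on the way.
A \emph{task} consists of a state $(U,a,b)$, a node $A$ of one of the schedules, and a set $K\subseteq U\cap S(A)$ of surviving examples such that
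\begin{equation}\label{eq:invariant}
  p>a\quad\text{and}\quad p_{j_c}<b_{j_c}\qquad\text{for all }c\in A\text{ and }p\in K\cap S_c .
\end{equation}
The first task consists of the initial state, the root of the schedule of the topmost spine, and $K=E$.
A task is handled by the first of the following cases that applies.

\emph{Case 1: $K$ is empty.}
Apply Leaf with any direction.

\emph{Case 2: $A=\{c\}$ and $u_c$ is a leaf of~$T$.}
Apply Leaf with direction~$j_c$.
By~\eqref{eq:invariant}, the set considered by this rule contains~$K$.
The label of $u_c$ shows that the derived reward is at least $\sum_{p\in K}r_p(T(p))$.

\emph{Case 3: $A=\{c\}$ and $u_c$ is an inner node of~$T$.}
Apply Nest with direction~$j_c$.
The new task consists of the state $(U,a',\infty)$, the root $A'$ of the schedule of the spine starting at~$u_c$, and the same set~$K$.
It is a task because $S(A')=E[u_c]=S_c$ and because~\eqref{eq:invariant} gives $p>a'$ for all $p\in K$.

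\emph{Case 4: $A$ has children $A_1$ and~$A_2$.}
Both $U$ and $U_A$ contain the nonempty set~$K$, so we can apply Move with frame~$U_A$.
This leads to the state $(U_A,\hat a,\hat b)$ with $\hat a=\lceil a\rceil_{U_A}$ and $\hat b=\lfloor b\rfloor_{U_A}$.
Let $x_j$ be the largest threshold of a step of direction $j$ in~$A_1$, or $-\infty$ if there is none.
Apply Split with $\hat x=\lfloor x\rfloor_{U_A}$.

Discard from $K$ the conflicts at~$A$.
Discard also every example whose comparison with one of the $3D$ coordinates of $a$, $b$, and $x$ is changed by the rounding.
By Lemma~\ref{lem:round}, there are at most $3D|U_A|/g$ of the latter.
Let $K_1$ and $K_2$ be the sets of remaining examples in $S(A_1)$ and $S(A_2)$.
They satisfy~\eqref{eq:invariant} with $\hat a$ and $\hat b$ in place of $a$ and~$b$.
If $c\in A_1$ and $p\in K_1\cap S_c$, then $p_{j_c}<t_c\le x_{j_c}$, and hence $p_{j_c}<\hat x_{j_c}$.
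If $p\in K_2$, then $p$ is not a conflict, so $p>x\ge\hat x$.
We may therefore continue with the two tasks
\[
  \bigl((U_A,\hat a,\hat b\wedge\hat x),A_1,K_1\bigr)
  \qquad\text{and}\qquad
  \bigl((U_A,\hat a\vee\hat x,\hat b),A_2,K_2\bigr).
\]

This completes the construction.
A root-to-leaf path of the derivation passes through at most $dL+1$ schedules by Lemma~\ref{lem:types}.
In each of them it uses two rules per inner node that it passes, and one further rule.
So the height is at most~$H$.

Associate with a task the nonempty set of leaves of $T$ in the subtrees rooted at the nodes $u_c$ with $c\in A$.
Case~3 preserves this set and Case~4 partitions it.
Hence Leaf is applied at most $|T|$ times, that is, $k\le|T|$.

Every example that is never discarded ends in Case~2.
So $\rho$ is at least $r(T)$ minus the number of discarded examples.
Each schedule node occurs in at most one task.
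By Lemma~\ref{lem:schedule}, the spine of type $Q$ therefore discards at most
\[
  \bigl(3D\cdot4D^5+D^3\bigr)(L+1)\,\frac{|E\cap Q|}{g}\le 13D^6(L+1)\,\frac{|E\cap Q|}{g}
\]
examples.
Distinct spines have distinct types, so by~\eqref{eq:dyadic} the total is at most $13D^6(L+1)^{d+1}n/g\le\eps n/2$.
\end{proof}

\head{The dynamic program.}
Because the derivation is shallow, we can round sizes geometrically, as is usual for knapsack-type recurrences.
The few surplus leaves are pruned at the end.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\opt(s)=\opt(n)$ for $s\ge n$, assume $s\le n$.
Let $\beta=1+\eps/(4H)$ and $i_{\max}=\lceil\log_\beta n\rceil+H$.
For each round $h\in[H]$, each state~$\sigma$, and each $i\in\{0,\dots,i_{\max}\}$, we compute a reward $M_h[\sigma,i]$.
It is the maximum of the following values, of which only the first kind is used for $h=1$:
\begin{itemize}
\item the reward of an application of Leaf to~$\sigma$;
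\item $M_{h-1}[\sigma',i]$, where Nest or Move leads from $\sigma$ to~$\sigma'$;
\item $M_{h-1}[\sigma_1,i_1]+M_{h-1}[\sigma_2,i_2]$, where Split leads from $\sigma$ to $\sigma_1$ and $\sigma_2$, and $\beta^{i_1}+\beta^{i_2}\le\beta^i$.
\end{itemize}
Following the maximizing choices gives a derivation for $\sigma$ with reward $M_h[\sigma,i]$, size at most~$\beta^i$, and height at most~$h$.

Conversely, we claim that if $\sigma$ has a derivation of $(k,\rho)$ of height at most~$h$, then $M_h[\sigma,i]\ge\rho$ for all $i\le i_{\max}$ with $\beta^i\ge\beta^{h-1}k$.
We use induction on~$h$.
The claim is immediate if the topmost rule is Leaf, Nest, or Move.
If it is Split with sizes $k_1$ and~$k_2$, then $h\ge2$.
For $\ell\in\{1,2\}$ let $i_\ell$ be the least integer with $\beta^{i_\ell}\ge\beta^{h-2}k_\ell$.
Then $\beta^{i_1}+\beta^{i_2}\le\beta^{h-1}k\le\beta^i$.
In particular $0\le i_\ell\le i$, and the induction hypothesis applies to both subderivations.

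Now take the least $i$ with $\beta^i\ge\beta^{H-1}s$ and consider the entry of the initial state in round~$H$.
We apply Lemma~\ref{lem:complete} to an optimal tree, followed by the claim and Lemma~\ref{lem:sound}.
This shows that the entry yields a tree $T'$ with
\[
  |T'|\le\beta^Hs\le e^{\eps/4}s
  \qquad\text{and}\qquad
  r(T')\ge\opt(s)-\eps n/2 .
\]
If $|T'|>s$, keep the $s$ leaves that contain the most examples.
Delete all nodes whose subtree contains no kept leaf, and bypass the nodes that are left with one child.
The examples of a kept leaf still reach that leaf.
The deleted leaves contain at most $(1-s/|T'|)n\le(1-e^{-\eps/4})n\le\eps n/4$ examples.
Hence the resulting tree has size at most $s$ and reward at least $\opt(s)-\eps n$.

For the running time, note that $D$, $L$, $H$, and $i_{\max}$ are all $g^{O(1)}$.
A frame $U$ has at most $(2g+2)^{2D}$ states.
For each of them there are $D$ applications of Leaf, taking $|U|\,g^{O(1)}$ time each, $D$ applications of Nest, at most $(2g+2)^D$ of Split, and at most $|U|\,\Gamma$ of Move.
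The latter are found by storing with each example the frames that contain it.
So all table entries belonging to $U$ are filled in $|U|\,g^{O(d)}$ time.
By Lemma~\ref{lem:frames} we have $\sum_U|U|\le n\Gamma$, and the total is
\[
  n\,g^{O(d)}=n(\log n)^{O(d^2)}\eps^{-O(d)} .
\]
The final derivation has $O(sH)$ rule applications, and the examples of the leaves of $T'$ are listed as described in Section~\ref{sec:prelims}.
So building and pruning $T'$ fit into the same bound.
\end{proof}

The tables do not depend on~$s$.
One run of the dynamic program therefore approximates the whole trade-off between size and accuracy.

\head{Learning.}
With two classes, the trees of size at most $s$ produce at most
\begin{equation}\label{eq:count}
  4^s\cdot(dn)^s\cdot2^s=(8dn)^s
\end{equation}
different labelings of $n$ given points.
Indeed, we may pad a tree to exactly $s$ leaves and then choose its shape, its cuts, and its labels.

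\begin{corollary}\label{cor:learn}
Let $\eps,\delta\in(0,1/2]$.
Given $n=O\bigl((s\log(2ds)+\log(1/\delta))/\eps^2\bigr)$ independent samples from an arbitrary distribution on $\mathbb{R}^d\times\{0,1\}$, a tree of size at most $s$ with the following property can be computed in $n(\log n)^{O(d^2)}\eps^{-O(d)}$ time.
With probability at least $1-\delta$, its error probability exceeds that of every tree of size at most $s$ by at most~$\eps$.
\end{corollary}

\begin{proof}
By~\eqref{eq:count}, the trees of size at most $s$ have VC-dimension $V=O(s\log(2ds))$.
For a class of VC-dimension~$V$, a sample of size $O((V+\log(1/\delta))/\eps^2)$ estimates all error probabilities simultaneously to within $\eps/3$, with probability at least $1-\delta$~\cite[Theorem~6.8]{ssbd}.
Apply Theorem~\ref{thm:main} to the sample with accuracy~$\eps/3$.
\end{proof}

\head{Trees without errors.}
An error can be repaired with $2d$ cuts.
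This turns Theorem~\ref{thm:main} into an algorithm for \dts, with any number of classes.

\begin{corollary}\label{cor:dts}
Let $\eps\in(0,1)$.
A tree without errors can be computed
\begin{enumerate}
\item[(a)] with size at most $s^*+\eps n$ in $n(\log n)^{O(d^2)}\eps^{-O(d)}$ time, and
\item[(b)] with size at most $(1+\eps)s^*$ in $n(\log n)^{O(d^2)}\bigl(n/(\eps s^*)\bigr)^{O(d)}$ time.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(a), let $\gamma=\eps/(2d+1)$ and $q=\lceil\gamma n\rceil$.
Apply Theorem~\ref{thm:main} with accuracy $\gamma$ for $s=q,2q,3q,\dots$ until the tree makes at most $\gamma n$ errors.
This happens at the latest for the first $s\ge s^*$, hence after $O(1/\gamma)$ attempts and with $s\le s^*+\gamma n$.

In each leaf, cut directly below and above each first coordinate of a misclassified example in that leaf.
In each of the resulting slabs of width one, do the same for the second coordinates of the misclassified examples in that slab, and so on.
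This uses at most $2d$ cuts per error and gives each misclassified location a leaf of its own.
Label these leaves correctly, and give all other new leaves the old label.
The size is now at most $s^*+(2d+1)\gamma n=s^*+\eps n$.

For~(b), run~(a) with accuracies $\alpha=\frac12,\frac14,\dots$ until the returned tree satisfies $\alpha n\le\eps(|T|-\alpha n)$.
Since $|T|-\alpha n\le s^*$, we then have $|T|\le s^*+\alpha n\le(1+\eps)s^*$.
Since $|T|\ge s^*$, the condition holds as soon as $\alpha\le\eps s^*/(2n)$.
\end{proof}

\begin{corollary}\label{cor:noise}
Let the examples have distinct locations and independent random labels from two classes.
Suppose that example $p$ receives its less likely label with probability~$\eta_p$, and that $\sum_p\eta_p\ge\eta n$ for some $\eta>0$.
Then the $(1+\eps)$-approximation of Corollary~\ref{cor:dts}(b) runs in $n(\log n)^{O(d^2)}(\eps\eta)^{-O(d)}$ time with probability at least $1-e^{-\eta n/2}$.
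\end{corollary}

\begin{proof}
Each fixed labeling has probability at most $\prod_p(1-\eta_p)\le e^{-\eta n}$.
By~\eqref{eq:count}, at most $e^{\eta n/2}$ labelings have $s^*\le\eta n/(2\ln(8dn))$.
So with the stated probability $n/s^*<2\ln(8dn)/\eta$.
\end{proof}

Without any assumption on $s^*$, we obtain a ratio that is independent of~$n$.

\begin{theorem}\label{thm:constant}
For every integer $k\ge1$, a tree without errors and of size at most $(2k-1)^ds^*$ can be computed in $(4k)^d\,n^{1+(2d+1)/k}\poly(d,k,\log n)$ time.
In particular, for $\delta\in(0,1/2]$, \dts\ has a $(d/\delta)^{O(d)}$-approximation in $(d/\delta)^{O(d)}n^{1+\delta}$ time.
\end{theorem}

\begin{proof}
Let $B=\lceil n^{1/k}\rceil$, so that $2\le B\le2n^{1/k}$, and work in $\{0,\dots,B^k-1\}^d$.
A \emph{segment} of level $\ell\in\{0,\dots,k\}$ is an interval $\{zB^\ell,\dots,(z+1)B^\ell-1\}$ with integer~$z$.
An interval is \emph{simple} if, for some $\ell<k$, it is a nonempty union of consecutive segments of level $\ell$ inside one segment of level $\ell+1$.
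A simple interval with more than one element has a unique such representation with at least two segments, which we call \emph{its} segments.
A box is simple if all its sides are simple.
A \emph{simple cut} of a simple box separates two consecutive segments of one side.
There are fewer than $dB$ simple cuts, and each produces two simple boxes.

Each example lies in at most $(kB^2)^d$ simple boxes.
We list the simple boxes that contain an example and process them by increasing volume.
A box has value~$1$ if it contains at most one class; this includes the unlisted empty boxes.
Otherwise its value is the minimum, over all its simple cuts, of the sum of the values of the two sides.
In $n(kB^2)^dB\poly(d,k,\log n)$ time we thus find a smallest tree without errors among those that use only simple cuts.

It remains to simulate an optimal tree $T$ by simple cuts.
We recursively treat pairs $(v,R)$, where $R$ is a simple box inside the cell of the node~$v$, starting with the root and the whole domain.
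If $v$ is a leaf, then $R$ becomes a leaf with the same label.
Otherwise let $(i,t)$ be the cut at~$v$.
If $R$ lies on one side of it, continue with $R$ and the corresponding child.
If $t$ separates two consecutive segments of the $i$th side of~$R$, make this simple cut.
In the remaining case, $t$ lies in the interior of one of these segments, and we isolate that segment by one or two simple cuts.
After cutting, continue with $v$ and each of the pieces.
The pieces are smaller than~$R$, so the process ends, and the resulting tree has no errors.

Consider a leaf $v$ of~$T$, and let $t^-<t^+$ be the half-integers that bound its cell in dimension~$i$.
Every cut $(i,t)$ above $v$ has $t\le t^-$ or $t\ge t^+$.
Suppose that a box arriving at $v$ has a face in dimension $i$ strictly between $t^-$ and~$t^+$.
This face bounds a segment of some level in $[k-1]$ that has such a threshold $t$ in its interior.
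The segment extends from that face beyond~$t$, so it also has $t^-$ or $t^+$ in its interior, and the face is its upper or its lower end, respectively.
Each of $t^-$ and $t^+$ is interior to at most one segment per level.
Hence there are at most $2(k-1)$ possible positions for such faces in each dimension.
The boxes arriving at $v$ are thus disjoint unions of cells of a grid with at most $(2k-1)^d$ cells, which proves the ratio.
For the last statement take $k=\lceil(4d+2)/\delta\rceil$.
\end{proof}

\section{Running-time lower bound}

The factor $\eps^{-O(d)}$ in Theorem~\ref{thm:main} cannot be improved by much.
This is a direct consequence of the following result.

\begin{theorem}[{Kobourov et al.~\cite[Theorem~4.1]{kobourov}}]\label{thm:source}
Unless ETH fails, for no computable function $f$ can it be decided in $f(d)\,N^{o(d/\log d)}$ time whether examples in $\mathbb{R}^d$ with two classes admit a tree without errors whose size is at most a given bound.
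Here $N$ is the size of the input.
\end{theorem}

\begin{corollary}\label{cor:lower}
Unless ETH fails, for no computable function $f$ can the guarantee of Theorem~\ref{thm:main} be achieved in $f(d)\,(n/\eps)^{o(d/\log d)}$ time, even for two classes.
\end{corollary}

\begin{proof}
Take $\eps=1/(2n)$.
Rewards are integers, so the returned tree has reward $\opt(s)$.
It has no errors exactly if $s^*\le s$.
Since $n/\eps\le2N^2$, this contradicts Theorem~\ref{thm:source}.
\end{proof}

\section{Conclusion}

In every fixed dimension, a decision tree of prescribed size and nearly optimal accuracy can be found in near-linear time.
For $\eps<1/n$ the algorithm is exact for classification, so its running time interpolates between near-linear time and the $n^{O(d)}$ regime.

One natural goal remains out of reach of our proofs: a $(1+\eps)$-approximation for \dts\ in $f(d,\eps)\cdot\poly(n)$ time on \emph{all} inputs.
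Corollary~\ref{cor:dts} gives it when $s^*\ge n^{1-O(1/d)}$, while for smaller trees we only guarantee the ratio of Theorem~\ref{thm:constant}.
The obstacle is that we repair discarded examples one by one.
It is also open whether the factor $(\log n)^{O(d^2)}$, which is far too large for practical use, can be reduced to $(\log n)^{O(d)}$.

\end{document}
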